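\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[sort,numbers,square]{natbib}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\finite}{\mathcal{F}}
\newcommand{\Part}{\mathcal{P}}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Extremal coefficient functions and the $L_1$-distortion\\ of diversities of negative type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every $n$-point metric of negative type embeds into $L_1$ with distortion $O(\sqrt{\log n})$. Wu, Bryant and Tupper introduced the corresponding class of diversities and asked how well it embeds into $L_1$. The known bounds were $\Omega(\sqrt{\log n})$ and $O(n)$. We show that the worst-case distortion is polynomial in $n$, so that the metric theorem has no analogue for diversities. More precisely, it is $\Omega(n^{1/26})$ and $O(n^{1/4}\log^4 n)$; the exact exponent is not determined. Both proofs rest on the fact that diversities of negative type are the multiples of $\theta-1$, where $\theta$ is the extremal coefficient function of a max-linear model. The same bounds hold for the gap of the negative type relaxation of the sparsest cut problem in hypergraphs.
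\end{abstract}

\section{Introduction}

Diversities \cite{bt12} are a version of metric spaces in which every finite set has a size, and not only every pair of points. They are to hypergraphs what metrics are to graphs. In particular, the gap between cuts and multicommodity flows in hypergraphs is governed by the distortion that is needed to embed a diversity into $L_1$ \cite{bt14}, in the same way as for graphs and metrics \cite{llr95}. For graphs, the best known approximations of the sparsest cut come from \emph{metrics of negative type}. On $n$ points these embed into $L_1$ with distortion $O(\sqrt{\log n}\log\log n)$ \cite{aln08}, and in fact $O(\sqrt{\log n})$ \cite{cnr24}, which is optimal \cite{ny18}.

In order to carry this theory over to hypergraphs, Wu, Bryant and Tupper \cite{wbt21} defined \emph{diversities of negative type} and characterized them in several ways (see also \cite{bt26} and the references there). Let $D(n)$ denote the largest $L_1$-distortion of such a diversity on $n$ points. They proved $D(n)=\Omega(\sqrt{\log n})$, which matches the metric case, and posed the best upper bound as their first open problem. The only upper bound that we know of in the literature is $O(n)$, and it holds for all diversities (cf.\ \cite{js23,wbt21}). Much better bounds are available for other special classes, such as symmetric diversities \cite{bt16} and diameter diversities \cite{js23}. A polynomial lower bound in \cite{js23} concerns efficient algorithms that inspect only small sets, and it does not restrict the existence of embeddings.

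We prove that there are absolute constants $c,c'>0$ such that for all $n\geq 2$
\begin{align}\label{main}
c\, n^{1/26} \;\leq\; D(n) \;\leq\; c'\, n^{1/4}(\log n)^4 .
\end{align}
Thus $\log D(n)=\Theta(\log n)$, and no polylogarithmic bound is possible. The two exponents in (\ref{main}) do not match, and we leave the exact one open.

Our starting point comes from extreme value theory. Strokorb and Schlather \cite{ss12}, extending \cite{molchanov08,st02}, characterized the extremal coefficient functions $\theta$ of max-stable random fields by complete alternation. They realized each such $\theta$ by a max-linear model with one weight $\tau_L$ for each set $L$ of locations. They also observed that $\theta-1$ satisfies a triangle inequality for sets and that Bernstein functions operate on $\theta$. Their triangle inequality is the axiom of a diversity, and the multiples of $\theta-1$ are precisely the diversities of negative type. An equivalent representation is given in \cite{wbt21} without reference to extremes. We obtain the lower bound in (\ref{main}) by prescribing the weights $\tau_L$, and the upper bound by enlarging the sets $L$ and applying a Bernstein function.

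Section \ref{foundations} fixes the notation, and section \ref{harmonic} identifies diversities of negative type with max-linear models. The lower bound is proved in section \ref{lower} and the upper bound in section \ref{upper}. These two sections are independent of each other. Section \ref{cuts} draws the consequence for sparsest cuts.

\section{Foundations and Definitions}\label{foundations}

Throughout, $T$ is a finite set with $n\geq 2$ elements and $\finite(T)$ is the set of its subsets. A set $L$ \emph{meets} $A$ if $L\cap A\neq\emptyset$, and it \emph{splits} $A$ if both $L$ and $T\setminus L$ meet $A$.

\begin{definition} (diversity, negative type \cite{bt12,wbt21})\\
A function $\delta:\finite(T)\to[0,\infty)$ is a \emph{diversity} if $\delta(A)=0$ for $|A|\leq 1$ and
\begin{align*}
\delta(A\cup C)\leq \delta(A\cup B)+\delta(B\cup C)\qquad\text{whenever } B\neq\emptyset .
\end{align*}
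It is of \emph{negative type} if $\sum_{A,B}x_Ax_B\,\delta(A\cup B)\leq 0$ for all real numbers $x_A$, indexed by the non-empty subsets of $T$, with $\sum_A x_A=0$.
\end{definition}

As in \cite{bt14}, we allow $\delta(A)=0$ for larger sets too (but see remark \ref{strict}). A diversity is monotone, and $d(a,b):=\delta(\{a,b\})$ is a pseudometric with $\diam(A)\leq\delta(A)$.

For $U\subset T$, the \emph{cut diversity} $\kappa_U$ takes the value $1$ on the sets split by $U$ and the value $0$ on all others. An \emph{$L_1$-diversity} is a non-negative linear combination of cut diversities. By \cite{bt14}, these are exactly the functions $A\mapsto\int(\max_{a\in A}f_a-\min_{a\in A}f_a)$ with $f_a\in L_1$. The \emph{distortion} of $\delta$ is
\begin{align*}
c_1(\delta):=\inf\{D \,:\, \sigma\leq\delta\leq D\sigma \text{ for some $L_1$-diversity $\sigma$}\},
\end{align*}
and $D(n)$ is the supremum of $c_1(\delta)$ over all diversities of negative type on $n$ points.

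The \emph{extremal coefficient function} of a max-stable random field $X$ on $T$ with standard Fr\'echet marginals is $\theta(A):=-\log\PP(X_a\leq 1 \text{ for all } a\in A)$. For any function $\theta$ on $\finite(T)$ with $\theta(\emptyset)=0$, M\"obius inversion gives
\begin{align}\label{moebius}
\theta(A)=\sum_{L \text{ meets } A}\tau_L,\qquad\text{where}\quad
\tau_L:=\sum_{I\subset L}(-1)^{|I|+1}\theta\big((T\setminus L)\cup I\big)\quad (L\neq\emptyset).
\end{align}
On a finite set, complete alternation of $\theta$ amounts to the non-negativity of these numbers. We use the characterization of \cite{ss12} in the following form.

\begin{theorem}[\cite{st02}; \cite{ss12}, section 3]\label{ecf}
Let $\theta(\emptyset)=0$ and $\theta(\{a\})=1$ for all $a\in T$. Then $\theta$ is an extremal coefficient function if and only if all $\tau_L$ in (\ref{moebius}) are non-negative. In this case it is realized by the max-linear model $X_a=\max_{L\ni a}\tau_LV_L$ with independent standard Fr\'echet variables $V_L$.
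\end{theorem}

Given non-negative weights $\tau=(\tau_L)$, we write $\tau[\,\cdots]$ for the total weight of the sets $L$ that satisfy the condition in brackets.

\section{Harmonic analysis of diversities of negative type}\label{harmonic}

\subsection{The max-linear representation}

For arbitrary non-negative weights $\tau$ we put $\delta_\tau(\emptyset):=0$ and
\begin{align}\label{deltatau}
\delta_\tau(A):=\max_{a\in A}\tau[L\text{ meets }A,\ a\notin L]
=\tau[L\text{ meets }A]-\min_{a\in A}\tau[a\in L].
\end{align}
The equivalence of (i) and (iii) below is essentially contained in \cite{wbt21}. We include a proof based on theorem \ref{ecf}.

\begin{proposition}\label{rep}
For $\delta:\finite(T)\to\RR$ with $\delta(\emptyset)=0$ the following are equivalent.
\begin{enumerate}[(i)]
\item $\delta$ is a diversity of negative type.
\item There are $c>0$ and an extremal coefficient function $\theta$ such that $\delta(A)=c\,(\theta(A)-1)$ for all $A\neq\emptyset$.
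\item $\delta=\delta_\tau$ for some non-negative weights $\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i)$\Rightarrow$(ii). Set $\theta(\emptyset)=0$ and $\theta(A)=1+\delta(A)/c$ otherwise. For $\emptyset\neq L\neq T$ let $x_{(T\setminus L)\cup I}=(-1)^{|I|}$ for $I\subset L$, and let all other $x_A$ vanish. These numbers sum to $0$. Since $\sum_{I\cup I'=J}(-1)^{|I|+|I'|}=(-1)^{|J|}$, we get
\begin{align*}
0\geq\sum_{A,B}x_Ax_B\,\delta(A\cup B)=\sum_{J\subset L}(-1)^{|J|}\delta\big((T\setminus L)\cup J\big)=-c\,\tau_L .
\end{align*}
The remaining coefficient $\tau_T$ tends to $1$ as $c\to\infty$. So theorem \ref{ecf} applies for large $c$.

(ii)$\Rightarrow$(i), (iii). By (\ref{moebius}) we have $\delta(A)=c\,\tau[L\text{ meets }A,\ a\notin L]$ for every $a\in A$, which gives (iii). Using this formula with one point of $B$ for all three sets, we find
$\delta(A\cup C)\leq\delta(A\cup B\cup C)\leq\delta(A\cup B)+\delta(B\cup C)$.
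Finally, $\sum_Ax_A=0$ implies
\begin{align*}
\sum_{A,B}x_Ax_B\,\delta(A\cup B)=-c\sum_L\tau_L\Big(\sum_{A\cap L=\emptyset}x_A\Big)^2\leq 0 .
\end{align*}

(iii)$\Rightarrow$(ii). Let $m(a)=\tau[a\in L]$ and $c>\max_a m(a)$. Increase the weight of each $L\neq\emptyset$ by the Lebesgue measure of those $s\in(0,c)$ for which $L=\{a: m(a)<s\}$. The weight of the sets that meet $A\neq\emptyset$ grows by $c-\min_{a\in A}m(a)$ and hence becomes $c+\delta_\tau(A)$. After division by $c$, the new weights define the required $\theta$.
\end{proof}

\subsection{Two consequences}

The sets $L$ of the model can themselves be used as cuts. A set that splits $A$ meets $A$ and omits one of its points, and conversely. Hence (\ref{deltatau}) gives
\begin{align}\label{naive}
\delta_\tau(A)\;\leq\;\sum_L\tau_L\,\kappa_L(A)\;\leq\;|A|\,\delta_\tau(A).
\end{align}
The loss in (\ref{naive}) is caused by sets $L$ that contain almost all of $A$, with different sets omitting different points. Both of the following sections are about this effect.

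Next, the operation of Bernstein functions in \cite{ss12} has a counterpart for $L_1$-diversities. We only need the function $1-e^{-x}$. The Poisson construction is familiar from $L_1$-metrics (cf.\ \cite{dl97}).

\begin{lemma}\label{trunc}
For every $L_1$-diversity $\sigma$ and every $R>0$ there is an $L_1$-diversity $\sigma^R$ with
$\frac14\min(\sigma,R)\leq\sigma^R\leq\min(\sigma,R)$.
\end{lemma}

\begin{proof}
Write $\sigma=\sum_Uw_U\kappa_U$ and retain each $U$ independently with probability $1-e^{-w_U/R}$. The retained sets generate a partition of $T$, and $A$ meets at least two of its blocks with probability $p(A)=1-e^{-\sigma(A)/R}$. Let $U^*$ be the union of a uniformly random collection of blocks, and put $\sigma^R=R\,\EE\kappa_{U^*}$. Then $Rp/2\leq\sigma^R\leq Rp$. It remains to note that $\frac12\min(x,1)\leq 1-e^{-x}\leq\min(x,1)$ for $x\geq0$.
\end{proof}

\section{A max-linear model that is far from $L_1$}\label{lower}

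\subsection{The model}

Fix an integer $r\geq1$ and put
\begin{align*}
k:=2^r,\qquad K:=\big\lceil(9/7)^{r/3}\big\rceil\geq 2 .
\end{align*}
Let $G$ be the group of binary $r\times3$ matrices under addition modulo $2$, and let $\pi$ be the uniform distribution on $G$. For a set $S$ of matrix positions, $Z_S$ denotes the subgroup of matrices that vanish outside $S$. A \emph{direction} is a set $S$ with exactly one position in each row, so that $|Z_S|=k$. We fix directions $S_1,\dots,S_K$, which will be chosen at the end.

The set of locations is $T:=G\times\{0,1,\dots,K\}$. We give weight $1$ to each of the sets
\begin{align*}
L_0&:=G\times\{1,\dots,K\},\\
L_{i,y}&:=\{(x,j)\in T \,:\, x|_{S_i}=y,\ j\neq i\}\qquad \big(1\leq i\leq K,\ y\in\{0,1\}^{S_i}\big),
\end{align*}
and say that $L_{i,y}$ has \emph{type} $i$. Every point lies in exactly $K$ of these sets. By proposition \ref{rep},
\begin{align}\label{model}
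\delta(A):=\big(\text{number of these sets that meet }A\big)-K\qquad(A\neq\emptyset)
\end{align}
is a diversity of negative type. Restricting one string to many sets with small overlaps is the device of Nisan and Wigderson \cite{nw94}, and the sums $\sum_j2^{|S_i\cap S_j|}$ below are those of the weak designs in \cite{rrv02}.

We test $\delta$ on five random subsets of $T$. Let $x,x'\in G$ be uniform, let $(i,j)$ be a uniform pair of distinct indices in $\{1,\dots,K\}$, and let these three choices be independent. Write $\ell:=x+Z_{S_i}$.
\begin{itemize}
\item The \emph{fibre} $F:=F_x:=\{x\}\times\{0,\dots,K\}$ has $\delta(F)=1$.
\item The \emph{line} $A:=\ell\times\{0\}$ meets all $k$ sets of type $i$ and at least one set of every other type. Thus $\delta(A)\geq k-1$.
\item The \emph{raised line} $B:=\ell\times\{i\}$ meets no set of type $i$. Thus
\begin{align}\label{costB}
\delta(B)\leq\sum_{l\neq i}2^{|S_l\cap S_i|}.
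\end{align}
\item The \emph{pair} $H:=\{(x,0),(x',0)\}$ has $\delta(H)\leq K$.
\item The \emph{grid} is $Q:=Q_0\times\{0\}$ with $Q_0:=x+Z_{S_i\cap S_j}+Y+Y'$. Here $Y\subset Z_{S_i\setminus S_j}$ and $Y'\subset Z_{S_j\setminus S_i}$ are independent uniform subsets of size $\lceil\sqrt w\,\rceil$, where
\begin{align*}
w:=|Z_{S_i\setminus S_j}|=|Z_{S_j\setminus S_i}|=k\,2^{-|S_i\cap S_j|}.
\end{align*}
The grid meets $\lceil\sqrt w\,\rceil\,k/w\leq 2k/\sqrt w$ sets of type $i$, and equally many of type $j$. As $Q_0$ lies in a coset of $Z_{S_i\cup S_j}$, we obtain
\begin{align}\label{costQ}
\delta(Q)\leq 4\sqrt{k}\;2^{|S_i\cap S_j|/2}+\sum_{l\neq i,j}2^{|S_l\cap(S_i\cup S_j)|}.
\end{align}
\end{itemize}
A line is expensive and a raised line is cheap, although both run through the same fibres. A cut can distinguish them only by splitting fibres. We shall see that it must then split many fibres or many grids.

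\subsection{An inequality for cuts}

\begin{lemma}\label{gridlemma}
For every $V\subset G$,
\begin{align*}
\PP(\ell\text{ meets }V)\leq\frac kK\,\pi(V)+(K-1)\,\PP(Q_0\text{ meets }V).
\end{align*}
\end{lemma}

\begin{proof}
For each $i$ choose $V_i\subset V$ with exactly one point in every coset of $Z_{S_i}$ that meets $V$. By Bonferroni's inequality,
\begin{align*}
\PP(\ell\text{ meets }V)=\frac kK\sum_i\pi(V_i)\leq\frac kK\Big(\pi(V)+\sum_{i<j}\pi(V_i\cap V_j)\Big).
\end{align*}
It therefore suffices to prove, for fixed $i\neq j$ and $W:=V_i\cap V_j$, that
\begin{align}\label{pairbound}
\PP(Q_0\text{ meets }W\mid i,j)\geq\frac k2\,\pi(W).
\end{align}

We condition further on the coset $\Pi=x+Z_{S_i\cup S_j}$, which has $kw$ elements. Describe its points by their restrictions to $S_i\cap S_j$, $S_i\setminus S_j$ and $S_j\setminus S_i$. Two distinct points of $W\cap\Pi$ differ in the second component, since otherwise they would lie in one coset of $Z_{S_j}$. Likewise they differ in the third component. In particular, $N:=|W\cap\Pi|\leq w$.

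A point of $\Pi$ belongs to $Q_0$ if and only if its second and third components belong to two independent uniform sets of size $\lceil\sqrt w\,\rceil$. This has probability $p:=\lceil\sqrt w\,\rceil^2/w^2\geq1/w$. Two distinct points of $W\cap\Pi$ both belong to $Q_0$ with probability at most $p^2$. So $|Q_0\cap W|$ has mean $Np$ and second moment at most $Np+N^2p^2$. By the Cauchy--Schwarz inequality, it is positive with probability at least
\begin{align*}
\frac{Np}{1+Np}\geq\frac{N/w}{1+N/w}\geq\frac N{2w}.
\end{align*}
Averaging over $\Pi$ and using $\EE N=kw\,\pi(W)$ gives (\ref{pairbound}).
\end{proof}

\begin{proposition}\label{cutineq}
For any choice of directions, every $L_1$-diversity $\sigma$ on $T$ satisfies
\begin{align}\label{poincare}
\EE\sigma(A)\leq\Big(\frac kK+1\Big)\EE\sigma(F)+\EE\sigma(B)+K\,\EE\sigma(Q)+K\,\EE\sigma(H).
\end{align}
\end{proposition}

\begin{proof}
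By linearity we may take $\sigma=\kappa_U$. Let
\begin{align*}
U_0:=\{x\in G:(x,0)\in U\},\qquad \Sigma:=\{x\in G: U\text{ splits }F_x\},\qquad V:=U_0\cap\Sigma .
\end{align*}
Replacing $U$ by its complement if necessary, we assume $z:=\pi(U_0)\leq1/2$. Then
\begin{align}\label{zalpha}
z\leq 2z(1-z)=\EE\sigma(H)\qquad\text{and}\qquad\pi(V)\leq\pi(\Sigma)=\EE\sigma(F).
\end{align}

Suppose that $U$ splits $A$, so that $\ell$ meets $U_0$. If $\ell$ does not meet $V$, it contains a point of $U_0\setminus\Sigma$. The whole fibre of this point lies in $U$, and so $U$ meets $B$. Then either $U$ splits $B$, or $B\subset U$. In the last case $(x,i)\in U$, which forces $x\in U_0\cup\Sigma$. Hence
\begin{align*}
\EE\sigma(A)\leq\PP(\ell\text{ meets }V)+\EE\sigma(B)+z+\pi(\Sigma).
\end{align*}
If $Q_0$ meets $V$, then either $U$ splits $Q$ or $Q_0\subset U_0$. The latter event has probability at most $z$, because the law of $Q_0$ is translation invariant. Lemma \ref{gridlemma} therefore yields
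\begin{align*}
\PP(\ell\text{ meets }V)\leq\frac kK\,\pi(V)+(K-1)\big(\EE\sigma(Q)+z\big).
\end{align*}
The last two estimates and (\ref{zalpha}) give (\ref{poincare}).
\end{proof}

\subsection{The distortion of the model}

\begin{theorem}\label{lowerthm}
\begin{enumerate}[a)]
\item For every $r\geq1$ there are directions $S_1,\dots,S_K$ such that the diversity (\ref{model}) on $8^r(K+1)$ points satisfies $K/76\leq c_1(\delta)\leq K+1$.
\item We have $D(n)=\Omega(n^\gamma)$, where
\begin{align*}
\gamma:=\frac{\log(9/7)}{\log(512\cdot 9/7)}=0.0387\ldots>\frac1{26}.
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
a) Let $\Lambda$ be the right-hand side of (\ref{poincare}) with $\delta$ in place of $\sigma$. If $\sigma\leq\delta\leq D\sigma$, then proposition \ref{cutineq} gives $(k-1)/D\leq\EE\sigma(A)\leq\Lambda$. So we need directions for which $\Lambda$ is small.

Choose them independently and uniformly. For three independent directions $S,S',S''$, a computation row by row shows
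\begin{align*}
\EE\,2^{|S\cap S'|}=\Big(\frac43\Big)^r,\qquad
\EE\,2^{|S\cap S'|/2}=\Big(\frac{2+\sqrt2}3\Big)^r,\qquad
\EE\,2^{|S''\cap(S\cup S')|}=\Big(\frac{14}9\Big)^r .
\end{align*}
By (\ref{costB}) and (\ref{costQ}), some choice of directions thus satisfies
\begin{align*}
\Lambda\leq\frac kK+1+K\Big(\frac43\Big)^r+4K\Big(\frac{2+2\sqrt2}3\Big)^r+K^2\Big(\frac{14}9\Big)^r+K^2 .
\end{align*}
We have $K\leq k$ and $K^3\leq8(9/7)^r$. Moreover, $K^2\leq4(6/5)^r$ and $\frac65\cdot\frac{2+2\sqrt2}3<2$. After multiplication by $K/k$, the six terms are therefore at most $1$, $1$, $4$, $16$, $8$ and $8$. So $\Lambda\leq38k/K$, and
\begin{align}\label{ratio}
D\geq\frac{k-1}{\Lambda}\geq\frac K{76}.
\end{align}

For the upper estimate take $\sigma=\sum_L\tau_L\kappa_L$. By (\ref{naive}) we have $\sigma\geq\delta$, and $\sigma$ vanishes wherever $\delta$ does. Elsewhere $\delta\geq1$, and so $\sigma\leq\delta+K\leq(K+1)\delta$.

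b) Put $\beta:=8(9/7)^{1/3}$. The model has at most $3\beta^r$ points, and $K\geq\beta^{\gamma r}$. For $n\geq3\beta$ take the largest $r$ with $3\beta^r\leq n$, and add copies of one point until there are $n$ points. A copy belongs to the same sets $L$ as the original. This preserves negative type and cannot reduce the distortion. Since $K\geq(n/(3\beta))^\gamma$, the claim follows.
\end{proof}

\begin{remark}
The upper estimate in part a) holds for every diversity of the form $\delta(A)=|\bigcup_{a\in A}W_a|-K$, where the $W_a$ are sets with $K$ elements. So the worst distortion in this class has exact order $K$, and $K^{O(1)}$ points suffice to attain it. The example in \cite{wbt21} belongs to the same class. There the bound is $\Omega(\sqrt K)$, on $\binom{2K}{K}$ points.
\end{remark}

\begin{remark}\label{strict}
Nothing changes if diversities are required to be positive on all sets with at least two points. Giving an additional weight $\varepsilon$ to each set $T\setminus\{a\}$ adds $\varepsilon$ to $\delta$ on all such sets. This changes $\Lambda$ by an amount that tends to $0$ with $\varepsilon$.
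\end{remark}

\section{Embedding diversities of negative type}\label{upper}

To improve on (\ref{naive}), we add to each $L$ certain clusters of nearby points before we use it as a cut. This removes the small holes of $L$. However, it also makes $L$ meet sets that it did not meet before, and the clusters have to be chosen so as to limit this second effect. They are taken from the random partitions of \cite{ckr05,frt04}, whose short analysis we recall.

\begin{lemma}\label{partitions}
Let $d$ be a pseudometric on $T$, let $\Delta_0>0$ and $\Delta_j:=2^{-j}\Delta_0$. There are random partitions $\Part_0,\Part_1,\dots,\Part_m$ of $T$, each refining the previous one, such that the cells of $\Part_j$ have diameter at most $\Delta_j$ and, for all $B\neq\emptyset$,
\begin{align*}
\PP(B\text{ is not contained in a cell of }\Part_j)\leq8(1+\log n)\,\frac{\diam(B)}{\Delta_j}.
\end{align*}
\end{lemma}

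\begin{proof}
For given $\Delta$ choose a radius $\rho$ uniformly in $[\Delta/4,\Delta/2]$ and a uniform ordering of $T$. Assign each point to the first point within distance $\rho$ of it. The resulting cells have diameter at most $\Delta$. If $B$ is divided, then the first ball that meets $B$ does not contain $B$. For the centre of this ball to be the $i$-th closest point to $B$, the radius must lie in a given interval of length $\diam(B)$, and this point must precede the $i-1$ closer ones. This has probability at most $4\diam(B)/(i\Delta)$. Sum over $i$, and let $\Part_j$ be the common refinement of such partitions for $\Delta_0,\dots,\Delta_j$.
\end{proof}

We first treat a single scale $R$.

\begin{proposition}\label{onescale}
Let $\delta$ be a diversity of negative type on $T$ and $R>0$. There is an $L_1$-diversity $\sigma\leq R$ with the following properties.
\begin{enumerate}[a)]
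\item $\sigma(A)\geq\frac14\min\big(\delta(A)-R/4,\,R\big)$ for all $A$.
\item $\sigma(B)=0$ whenever $\delta(B)=0$.
\item $\sigma(B)=O\big(n^{1/4}\log^3n\big)\cdot\big(\delta(B)+R/n\big)$ for all $B$, with an absolute constant.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\delta=\delta_\tau$ as in proposition \ref{rep}. We shall repeatedly use two instances of (\ref{deltatau}), namely
\begin{align}\label{basic}
\tau[L\text{ meets }B,\ b\notin L]\leq\delta(B)\quad(b\in B),\qquad
\tau[a\in L,\ b\notin L]\leq d(a,b).
\end{align}
Put $q:=n^{1/4}$, $m:=\lceil\log_2n\rceil$ and $\Delta_0:=R/8$, and take the partitions of lemma \ref{partitions}. A cell is always regarded together with its level. The \emph{ancestors} of $C\in\Part_j$ are the cells of the levels $0,\dots,j$ that contain $C$, including $C$ itself. The partitions are fixed until the last step.

\paragraph{1st step: selecting cells.}
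Call $C\in\Part_j$ \emph{selected} if $|C|\geq q$ and
\begin{align*}
2^{j'}|C'|\leq q^2\,2^j|C|\qquad\text{for every ancestor }C'\in\Part_{j'}\text{ of }C .
\end{align*}
This rule has two consequences.
\begin{itemize}
\item[(S1)] If $C\in\Part_j$ and $l>j$, then $C$ contains at most $q^22^{l-j}$ selected cells of level $l$.
\item[(S2)] If $C\in\Part_j$ and $|C|\geq q$, then $C$ has a selected ancestor of a level $j^*$ with $\Delta_{j^*}\leq q\Delta_j$.
\end{itemize}
Indeed, the cells in (S1) are disjoint and each has at least $2^{j-l}|C|/q^2$ points. For (S2), let $C'\in\Part_{j'}$ be an ancestor of $C$ that maximizes $2^{j'}|C'|$. This cell is selected, so we are done if $2^{j-j'}\leq q$. Otherwise
\begin{align*}
2^{j'}|C'|\leq 2^jn/q=2^jq^3\leq q^2\,2^j|C|,
\end{align*}
and $C$ itself is selected.

\paragraph{2nd step: choosing centres.}
Every selected cell of level $l$ receives one of its points as \emph{$j$-centre}, for each $j=0,\dots,l$. The $l$-centre is arbitrary. For $j<l$ we use a greedy rule in the manner of universal set cover \cite{jlnrs05}, separately within each $C\in\Part_j$.

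Suppose that some $B'\subset C$ with $\delta(B')\leq\Delta_j$ meets at least $q2^{l-j}$ selected cells of level $l$ that have no $j$-centre yet. Then we give each of these cells a point of $B'$ as $j$-centre, and call $B'$ a \emph{greedy set}. We repeat this as long as possible. By (S1), there are at most $q$ greedy sets for given $C$ and $l$. The selected cells of level $l$ in $C$ that are \emph{left over} receive arbitrary $j$-centres. By construction, every $B\subset C$ with $\delta(B)\leq\Delta_j$ meets fewer than $q2^{l-j}$ of them.

\paragraph{3rd step: the cuts and their lower bound.}
Let $\bar L$ be the union of $L$ and of those selected cells all of whose centres lie in $L$. Define
\begin{align*}
\sigma_0:=\sum_L\tau_L\,\kappa_{\bar L}.
\end{align*}
If $a\in\bar L\setminus L$, then for some $l$ the set $L$ contains the $l$-centre of the cell of $\Part_l$ containing $a$. By (\ref{basic}),
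$\tau[a\in\bar L\setminus L]\leq\sum_l\Delta_l\leq R/4$.
Now let $a\in A$ attain the maximum in (\ref{deltatau}). If $L$ meets $A$ and $a\notin\bar L$, then $\bar L$ splits $A$. Consequently,
\begin{align}\label{sigmalow}
\sigma_0(A)\geq\delta(A)-R/4 .
\end{align}

\paragraph{4th step: the upper bound for fixed partitions.}
Let $B\neq\emptyset$. Let $j$ be the largest level such that $\Delta_j\geq\delta(B)$ and $B$ is contained in a cell $C$ of $\Part_j$. If there is no such level, put $j:=-1$ and $\Delta_{-1}:=R/4$. We claim that
\begin{align}\label{sigmaup}
\min(\sigma_0(B),R)\leq6mq\,\Delta_j .
\end{align}
This is clear for $j=-1$, so let $j\geq0$. Note that a cell of level at most $j$ that meets $B$ contains $B$.

If $|C|<q$, then no cell inside $C$ is selected. Hence $\bar L$ can split $B$ only if $L$ does, and (\ref{naive}) gives $\sigma_0(B)\leq|B|\,\delta(B)\leq q\Delta_j$.

If $|C|\geq q$, let $C^*$ be the selected ancestor from (S2) and fix $b\in B$. We divide the sets $L$ for which $\bar L$ splits $B$ into three groups.
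\begin{itemize}
\item \emph{$L$ contains $b$.} Since $C^*\not\subset\bar L$, the set $L$ omits one of the at most $m+1$ centres of $C^*$. These are within distance $q\Delta_j$ of $b$. So this group has weight at most $(m+1)q\Delta_j$.
\item \emph{$L$ meets $B$ but omits $b$.} This group has weight at most $\delta(B)\leq\Delta_j$.
\item \emph{$L$ does not meet $B$.} Then $L$ contains all centres of a selected cell that meets $B$. The level $l$ of this cell exceeds $j$, as otherwise $B\subset\bar L$. We fix $l$ and consider the $j$-centre of the cell.

If it was taken from a greedy set $B'$, then $L$ meets $B'$ and omits $b$. For any $b'\in B'$, the weight of such $L$ is at most $\delta(B')+d(b',b)\leq2\Delta_j$ by (\ref{basic}). There are at most $q$ greedy sets.

If the cell was left over, then $L$ contains its $j$-centre and omits a point of $B$ in the same cell. The weight of such $L$ is at most $\Delta_l$, and there are fewer than $q2^{l-j}$ cells of this kind.

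Thus each level $l$ contributes at most $3q\Delta_j$.
\end{itemize}
Altogether $\sigma_0(B)\leq(4m+2)q\Delta_j$, which proves (\ref{sigmaup}).

\paragraph{5th step: averaging.}
Let $\sigma:=\EE\,\sigma_0^R$, with the truncation of lemma \ref{trunc}. This is an $L_1$-diversity bounded by $R$, and (\ref{sigmalow}) gives part a). If $\delta(B)=0$, then $B$ is split neither by a set of positive weight nor, almost surely, by a cell. This gives part b).

For part c), consider the random level $j$ of the 4th step. Either $j=m$, or $\Delta_j<2\delta(B)$, or $B$ is not contained in a cell of $\Part_{j+1}$. By lemma \ref{partitions} and $\diam(B)\leq\delta(B)$,
\begin{align*}
\EE\Delta_j\leq\Delta_m+2\delta(B)+\sum_{l=0}^m2\Delta_l\cdot8(1+\log n)\frac{\delta(B)}{\Delta_l}
\leq\frac R{8n}+O(\log^2n)\,\delta(B).
\end{align*}
Together with (\ref{sigmaup}), this proves part c).
\end{proof}

To combine the scales, we make sure that each set is affected by only $O(\log n)$ of the scales above its own. For metrics this is commonly done by contracting short edges. Here we delete sets $L$ from the model instead, which preserves negative type and never increases $\delta$.

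\begin{theorem}\label{upperthm}
Every diversity $\delta$ of negative type on $n$ points satisfies
$c_1(\delta)=O(n^{1/4}\log^4n)$.
\end{theorem}

\begin{proof}
Write $\delta=\delta_\tau$ and let $R$ be an integer power of $2$. Join two points of $T$ if their distance is at most $R/(8n)$, and take a spanning forest of this graph. Delete all sets $L$ that split an edge of the forest. By (\ref{basic}), their total weight is at most $2n\cdot R/(8n)=R/4$. The remaining weights define a diversity $\delta_R$ through (\ref{deltatau}). It is of negative type by proposition \ref{rep}, and
\begin{align*}
\delta-R/4\leq\delta_R\leq\delta,\qquad\qquad \delta_R(B)=0\quad\text{if }\ \delta(B)\leq R/(8n).
\end{align*}
The last statement holds because such a set $B$ lies in one component of the forest.

Let $\sigma_R$ be the result of applying proposition \ref{onescale} to $\delta_R$ and $R$. Let $\sigma$ be the sum of $\sigma_R$ over the finitely many $R$ for which $\delta$ takes a value in $[R,2R)$. If $\delta(A)\in[R,2R)$, then $\delta_R(A)\geq3R/4$, and so
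\begin{align*}
\sigma(A)\geq\sigma_R(A)\geq R/8\geq\delta(A)/16 .
\end{align*}
For the converse bound fix $B$. The scales $R\leq\delta(B)$ contribute at most $2\delta(B)$ in total, because $\sigma_R\leq R$. The scales $R\geq8n\,\delta(B)$ contribute nothing, by part b) of the proposition. There remain $O(\log n)$ scales, and each contributes $O(n^{1/4}\log^3n)\,\delta(B)$ by part c). A multiple of $\sigma$ is therefore the required $L_1$-diversity.
\end{proof}

Theorems \ref{lowerthm} and \ref{upperthm} together prove (\ref{main}).

\section{Sparsest cuts in hypergraphs}\label{cuts}

The question of \cite{wbt21} was motivated by the following problem. Let $\mu$ (supply) and $\nu$ (demand) be non-negative weights on $\finite(T)$, where $\nu$ charges some set with at least two points. For a diversity $\delta$ put
\begin{align*}
\Phi(\delta):=\frac{\sum_B\mu_B\,\delta(B)}{\sum_A\nu_A\,\delta(A)},
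\end{align*}
with $\Phi(\delta):=\infty$ if the denominator vanishes. The value of the \emph{sparsest cut} is $\Phi_{\rm cut}:=\min_U\Phi(\kappa_U)$. Let $\Phi_{\rm neg}$ be the infimum of $\Phi$ over all diversities of negative type. We have $\kappa_U=\delta_\tau$ for unit weights on $U$ and $T\setminus U$, so that $\Phi_{\rm neg}\leq\Phi_{\rm cut}$.

\begin{corollary}
\begin{enumerate}[a)]
\item For all $\mu$ and $\nu$ we have $\Phi_{\rm cut}=O(n^{1/4}\log^4n)\cdot\Phi_{\rm neg}$.
\item For every $n$ there are $\mu$ and $\nu$ with $\Phi_{\rm cut}=\Omega(n^{1/26})\cdot\Phi_{\rm neg}$ and $\Phi_{\rm cut}>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
a) If $\sigma$ is an $L_1$-diversity with $\sigma\leq\delta\leq D\sigma$, then $\Phi_{\rm cut}\leq\Phi(\sigma)\leq D\,\Phi(\delta)$. Now apply theorem \ref{upperthm}.

b) We may assume that $n$ is large. In the model of theorem \ref{lowerthm}, let $\nu$ be the law of the line $A$. Let $\mu$ be the sum of the laws of $F$, $B$, $Q$ and $H$ with the coefficients from (\ref{poincare}). Then $\Phi_{\rm cut}\geq1$ by proposition \ref{cutineq}, whereas $\Phi_{\rm neg}\leq\Lambda/(k-1)\leq76/K$ by (\ref{ratio}).
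\end{proof}

\begin{remark}
Hence no rounding procedure can give a polylogarithmic guarantee relative to this relaxation, even if the relaxation is solved exactly. Part a) is a statement about existence, and we make no claim about running time. It remains open whether $\log D(n)/\log n$ converges, and where between $1/26$ and $1/4$ its limit points lie.
\end{remark}

\end{document}
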